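\documentclass[onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bv}{\boldsymbol v}\newcommand{\bx}{\boldsymbol x}\newcommand{\by}{\boldsymbol y}
\newcommand{\bV}{\boldsymbol V}\newcommand{\bX}{\boldsymbol X}\newcommand{\bY}{\boldsymbol Y}
\newcommand{\Ex}{\mathbb E}\newcommand{\Ac}{\mathcal A}\newcommand{\Dc}{\mathcal D}\newcommand{\Ic}{\mathcal I}
\newcommand{\Er}{E_{\rm r}}\newcommand{\Es}{E_{\rm s}}\newcommand{\EJ}{E_{\rm J}}
\newcommand{\EB}{E^{\rm B}}\newcommand{\EG}{E^{\rm G}}
\newcommand{\rs}{\rho^\star}\newcommand{\Rs}{R^\star}

\begin{document}
\title{Multi-Class Source-Channel Coding with Graded Codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the best error exponent of source-channel coding with $N$ message classes, when each class is decoded by maximum likelihood and the source probabilities serve only to choose among the $N$ results. We let the composition of a codeword vary gradually with the probability of its message. For every $N$, every non-uniform source and every channel over which it can be sent reliably, this strictly improves the exponent of Bocharova \emph{et al.}, with the same decoder. Above the critical rate and under a regularity condition, their gap to the joint exponent is asymptotic to a constant times $N^{-2}$, and the new codes divide this constant by a channel-dependent factor larger than four. A converse for arbitrary partitions and codes shows that the order $N^{-2}$ is optimal for finite constellations in Gaussian noise, and optimal up to a power of $\log N$ for discrete channels with positive transition probabilities.
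\end{abstract}

\section{Introduction}

Joint source-channel codes can have up to twice the error exponent of separate codes~\cite{Csis80,Zhong06}. Achievable joint exponents were found by Gallager~\cite[Prob.~5.16]{Gall68} and Csisz\'ar~\cite{Csis80}, and Csisz\'ar's exponent is optimal when the dominant rate exceeds the critical rate. Two classes of messages, each with its own codeword distribution, suffice to attain his random-coding exponent~\cite{Tauste14} and one of his expurgated exponents~\cite{Moeini25}; see also~\cite{Moeini26}. In these works the decoder weighs every candidate message by its probability or by its type.

Bocharova, Guill\'en i F\`abregas, Kudryashov, Martinez, Tauste Campo and Vazquez-Vilar~\cite{Boch16} proposed a receiver that makes coarser use of the source. It runs one maximum likelihood (ML) decoder for each of $N$ classes and applies the maximum \emph{a posteriori} (MAP) rule only to the $N$ outputs. Their main result~\cite[Th.~1]{Boch16} is an achievable exponent that equals the separate exponent for $N=1$ and tends to the joint exponent as $N\to\infty$. It matches an upper bound for linear codes on certain symmetric channels at rates above the critical rate~\cite[Th.~2]{Boch14}. To our knowledge, no larger exponent has been published for this receiver, and no upper bound below the joint exponent is known for general codes.

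In this paper, we show that nonlinear codes do strictly better for every $N$. An ML decoder treats the messages of its class as equiprobable, so the many improbable messages cause too many errors for the probable ones. We counter this at the encoder, by moving codewords apart according to the difference between the probabilities of their messages. Even a single ML decoder then beats separate coding. We also prove that no partition and no codebook can close the gap to the joint exponent faster than $N^{-2+o(1)}$. This requires showing that a nearly optimal channel code is a nearly optimal quantizer, with a loss almost linear in its distance from the sphere-packing bound.

Several ingredients are borrowed. Message-dependent compositions go back to~\cite{Csis80} and underlie unequal error protection~\cite{Borade09,Shkel15}. Our bound on MAP errors is the argument of~\cite[Th.~1]{Tauste14}, and we treat constant-composition ensembles as in~\cite{Polt82}. The converse uses Marton's letter-by-letter coupling~\cite{Marton86}, the closeness of the output of a good code to a product distribution (see~\cite{PV14}), and the less-noisy order~\cite{KM77} with its $\chi^2$ criterion~\cite{MP18}. A direct use of~\cite{Marton86} gives a square-root loss, which is too weak here. That a linear loss is possible was suggested by the small-deviation inequality of~\cite{PaVa18}.

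Section~\ref{sec:model} describes the model and the codebooks. Section~\ref{sec:ach} gives the new exponent and its behavior for large $N$, Section~\ref{sec:conv} gives the converse, and Section~\ref{sec:end} lists what remains open.

\section{System Model and Coding Scheme}\label{sec:model}

A memoryless source with distribution $P>0$ on a finite alphabet $\mathcal V$ emits a message $\bV$ of length $k=\lfloor tn\rfloor$. It is sent in $n$ uses of a memoryless channel $W$ with finite input alphabet $\mathcal X$ and capacity $C$. For continuous outputs, $W(\cdot|x)$ is a density and sums over $y$ are integrals. We assume throughout that $P$ is not uniform and that $tH(P)<C$. Logarithms are natural.

An \emph{$N$-class scheme} consists of a partition of $\mathcal V^k$ into possibly empty classes $\Ac_0,\dots,\Ac_N$ and a codeword $\bx(\bv)$ for each message. Messages in $\Ac_0$ count as errors. The receiver computes
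\begin{equation}
\hat\bv_i=\arg\max_{\bv\in\Ac_i}W^n(\by|\bx(\bv)),\qquad i=1,\dots,N,
\end{equation}
and outputs the $\hat\bv_i$ with the largest value of $P^k(\hat\bv_i)W^n(\by|\bx(\hat\bv_i))$. Our results hold for every rule for breaking ties. We write $E^\star_N$ for the supremum of the numbers $E$ for which some sequence of $N$-class schemes has error probability at most $e^{-nE+o(n)}$.

For $\rho\ge0$ and an input distribution $Q$, let $g_{\rho,Q}(y)=\sum_xQ(x)W(y|x)^{1/(1+\rho)}$. We use the standard functions
\begin{align}
E_0(\rho,Q)&=-\log\sum_yg_{\rho,Q}(y)^{1+\rho}, & \Es(\rho)&=(1+\rho)\log\sum_vP(v)^{1/(1+\rho)},\\
\Er(R)&=\max_{\rho\in[0,1]}\{E_0(\rho)-\rho R\}, & e(R)&=\sup_{\rho\ge0}\{\rho R-\Es(\rho)\},
\end{align}
where $E_0(\rho)=\max_QE_0(\rho,Q)$. Csisz\'ar's joint exponent is
\begin{equation}
\EJ=\min_{R\ge0}f(R),\qquad f(R)=\Er(R)+te(R/t).
\end{equation}
Optimized over its parameters, the exponent of~\cite[Th.~1]{Boch16} is
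\begin{equation}\label{eq:old}
\EB_N=\sup_{R_1\ge\dots\ge R_N\ge R_{N+1}=0}\min\Bigl\{te(R_1/t),\ \min_{1\le i\le N}\bigl[\Er(R_i)+te(R_{i+1}/t)\bigr]\Bigr\}.
\end{equation}

Our codes keep the partition by probability thresholds used in~\cite{Boch16}. Each class receives two input distributions, $Q$ and $Q'$. A codeword has composition $Q'$ on an initial part of the block and composition $Q$ on the rest, and the initial part grows as the message becomes less probable. We call such a codebook \emph{graded}. More generally, $Q$ and $Q'$ may each be a time-sharing of several distributions.

\section{Error Exponent Analysis}\label{sec:ach}

Two channel functions govern a graded codebook. The first applies where two codewords have the same composition, and the second where their compositions differ:
\begin{align}
E_{\rm c}(\rho,Q)&=\sup_{\tilde Q}\bigl\{E_0(\rho,\tilde Q)-(1+\rho)D(Q\|\tilde Q)\bigr\},\label{eq:Ec}\\
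E_\times(\rho,Q,Q')&=\sup_{\tilde Q,\tilde Q'}\Bigl\{-\log\sum_yg_{\rho,\tilde Q}(y)\,g_{\rho,\tilde Q'}(y)^\rho-D(Q\|\tilde Q)-\rho D(Q'\|\tilde Q')\Bigr\}.\label{eq:Ex}
\end{align}
Let $\Dc(\rho)$ be the set of real pairs $(A,B)$ with $A\le B$ for which there are finitely many weights $\lambda_u>0$, summing to one, and distributions $Q_u,Q'_u$ such that
\begin{equation}\label{eq:D}
\sum_u\lambda_uE_{\rm c}(\rho,Q_u)\ge A,\qquad\sum_u\lambda_uE_{\rm c}(\rho,Q'_u)\ge A,\qquad\sum_u\lambda_uE_\times(\rho,Q_u,Q'_u)\ge B.
\end{equation}
This set is convex and contains $(E_0(\rho),E_0(\rho))$. On the source side, given $R_1\ge\dots\ge R_N\ge R_{N+1}=0$, we put
\begin{equation}
S_i(\rho)=\max_{R_{i+1}\le R\le R_i}\{\rho R-te(R/t)\},\qquad T_i(\rho)=\rho R_i-te(R_{i+1}/t).
\end{equation}
Since $e$ is non-decreasing, $S_i\le T_i\le S_i+\rho(R_i-R_{i+1})$.

\begin{theorem}\label{thm:main}
For all rates $R_1\ge\dots\ge R_N\ge R_{N+1}=0$,
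\begin{equation}\label{eq:new}
E^\star_N\ge\min\Bigl\{te(R_1/t),\ \min_{1\le i\le N}\ \sup_{\rho\in[0,1],\ (A,B)\in\Dc(\rho)}\min\bigl\{A-S_i(\rho),\,B-T_i(\rho)\bigr\}\Bigr\}.
\end{equation}
The bound is approached by graded codebooks with classes defined by probability thresholds.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

Let $\EG_N$ be the supremum of the right-hand side of \eqref{eq:new} over all choices of at most $N$ rates. The choice $A=B=E_0(\rho)$ gives $E_0(\rho)-T_i(\rho)$ for class $i$, and hence recovers \eqref{eq:old}. Grading gives up a little of $A$ to increase $B$.

The simplest grading uses a fraction $\phi$ of the block as a marker, with $Q$ and $Q'$ concentrated on letters $x$ and $x'$. The rest of the block uses a distribution attaining $E_0(\rho)$. This shows that
\begin{equation}\label{eq:marker}
\bigl((1-\phi)E_0(\rho),\ (1-\phi)E_0(\rho)+\phi d_\rho\bigr)\in\Dc(\rho),\qquad d_\rho=\max_{x,x'}\Bigl\{-\log\sum_yW(y|x)^{\frac1{1+\rho}}W(y|x')^{\frac\rho{1+\rho}}\Bigr\},
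\end{equation}
where an infinite $d_\rho$ is to be replaced by any finite positive number. The marker already gives a strict gain.

\begin{corollary}\label{cor:strict}
$\EG_N>\EB_N$ for every $N\ge1$.
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:main}.\end{IEEEproof}

To measure the gain for large $N$ we consider two kinds of channels:
\begin{itemize}
\item[(D)] the output alphabet is finite and $W(y|x)>0$ for all $x,y$;
\item[(G)] $\mathcal X$ is a finite subset of a Euclidean space and $Y=x+Z$, with $Z$ standard Gaussian.
\end{itemize}
We call $(P,W,t)$ \emph{regular} if (D) or (G) holds and there is $\rs\in(0,1)$ such that, with $\Rs=t\Es'(\rs)$:
\begin{itemize}
\item[(R1)] the functions $W(\cdot|x)^{1/(1+\rs)}$ are linearly independent, and the distribution attaining $E_0(\rs)$ has full support;
\item[(R2)] $\rs$ is the only maximizer of $E_0(\rho)-\rho\Rs$ over $\rho\ge0$, and $E_0''(\rs)<0$.
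\end{itemize}
Under (R1), the function $Q\mapsto e^{-E_0(\rho,Q)}$ has a positive definite Hessian for $\rho$ near $\rs$. By the implicit function theorem, the optimal distribution $Q_\rho$ and the value $E_0(\rho)$ are therefore smooth near $\rs$. Under (R2), $\Er$ is smooth near $\Rs$, coincides there with the sphere-packing exponent, and has slope $-\rs$ at $\Rs$. Hence $\EJ=f(\Rs)=E_0(\rs)-t\Es(\rs)$ is the joint reliability function~\cite{Csis80}, and
\begin{equation}
f(R)=\EJ+(a+o(1))(R-\Rs)^2,\qquad a=\frac12\Bigl(\frac1{t\Es''(\rs)}-\frac1{E_0''(\rs)}\Bigr).
\end{equation}
For the binary symmetric channel (BSC) with crossover probability in $(0,1/2)$, and for phase-shift keying in Gaussian noise, regularity only requires that $E_0(\rho)-t\Es(\rho)$ be maximized at some $\rho<1$. This covers the binary-input Gaussian channel studied in~\cite{Boch16}.

We define the grading gain as
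\begin{equation}
\Gamma=\sup\Bigl\{\frac{B-A}{E_0(\rs)-A}:\ (A,B)\in\Dc(\rs),\ A<E_0(\rs)\Bigr\}.
\end{equation}
Let $\kappa\in(0,1)$ be the maximal correlation of a pair $(X,Y)$ whose law is proportional to $Q_\rho(x)W(y|x)^{1/(1+\rho)}g_{\rho,Q_\rho}(y)^\rho$ at $\rho=\rs$. That is, $\kappa^2$ is the largest value of $\Ex[\Ex[u(X)|Y]^2]$ when $u(X)$ has mean zero and variance one.

\begin{theorem}\label{thm:rate}
If $(P,W,t)$ is regular, then
\begin{equation}
\lim_{N\to\infty}N^2(\EJ-\EB_N)=\frac{(\pi\rs)^2}a,\qquad\limsup_{N\to\infty}N^2(\EJ-\EG_N)\le\frac{(\pi\rs)^2}{a\,\Gamma^2},
\end{equation}
and
\begin{equation}\label{eq:Gamma}
\Gamma\ge\frac4{(1+\rs)(1-\kappa^2)}>2.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:rate}.\end{IEEEproof}

Thus, for large $N$, graded codebooks with $N$ classes do at least as well as about $\Gamma N$ classes in \eqref{eq:old}.

\subsection{Example}

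Consider a binary source with $P(1)=0.1$, a BSC with crossover probability $0.01$, and $t=1$. Here $\rs\approx0.56$ and $\EJ\approx0.0824$. At $R=0.495$ both $\Er(R)$ and $e(R)$ are below $0.042$, so the separate exponent satisfies $\EB_1<0.042$.

Now take $N=1$, $R_1=0.536$, $\rho=1/2$ and $\phi=0.0457$ in \eqref{eq:marker}. We have $e(R_1)>0.068$, $E_0(\rho)\approx0.28812$, $S_1\le\Es(\rho)\approx0.20653$, $T_1=0.268$ and $d_\rho\approx1.3461$. Theorem~\ref{thm:main} gives $\EG_1>0.068$. A single minimum-distance decoder, with no knowledge of the source, thus recovers more than $60\%$ of the gain of joint coding.

For large $N$, \eqref{eq:Gamma} gives $\Gamma>13$. The asymptotic gap of \eqref{eq:old} is therefore divided by more than $169$.

\section{Upper Bound for Arbitrary Codes}\label{sec:conv}

One may ask whether a better codebook attains $\EJ$ with finitely many classes. It does if two inputs have disjoint output supports. A prefix of length $O(\log n)$ then announces the source type without error, as in the prefix construction discussed in~\cite{Csis80}, and one class suffices. In the regular case the answer is negative.

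\begin{theorem}\label{thm:conv}
If $(P,W,t)$ is regular, there are constants $c,\beta>0$ such that, for all $N\ge1$,
\begin{equation}
\EJ-E^\star_N\ge\begin{cases}c\,N^{-2}&\text{in case (G)},\\ c\,N^{-2}(\log2N)^{-\beta}&\text{in case (D)}.\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:conv}.\end{IEEEproof}

The partition and the codebook in Theorem~\ref{thm:conv} are unrestricted. Together with Theorem~\ref{thm:rate}, it shows that $\EJ-E^\star_N$ is of order exactly $N^{-2}$ in case (G), and equals $N^{-2+o(1)}$ in case (D).

The idea of the proof is as follows. In a scheme with exponent $\EJ-\delta$, every source type with rate within $\sqrt\delta$ of $\Rs$ carries a channel code within $O(\delta)$ of the sphere-packing bound. Such a code covers the output space almost optimally. If two of these codes share an ML decoder, the larger one therefore captures outputs of the smaller one, unless their rates differ by at most about $\delta$. Hence about $\delta^{-1/2}$ classes are needed.

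\section{Concluding Remarks}\label{sec:end}

We have shown that the exponent of~\cite[Th.~1]{Boch16} can be strictly improved for every number of classes without changing the decoding rule, and we have found the power of $N$ at which the optimal scheme approaches the joint exponent.

We have not determined $E^\star_N$ itself, nor the constant in front of $N^{-2}$. In case (D), a power of $\log N$ separates our bounds. It comes from the repeated passes in Appendix~\ref{app:D}, and we do not know whether it can be removed. Theorems~\ref{thm:rate} and~\ref{thm:conv} need regularity, whereas Theorem~\ref{thm:main} and Corollary~\ref{cor:strict} do not. Finally, graded codebooks are nonlinear, and we make no claim about the complexity of their ML decoders.

\appendices

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:strict}}\label{app:main}

\subsection{The partition}

Let $r(\bv)=\frac1n\log|\{\bar\bv:P^k(\bar\bv)\ge P^k(\bv)\}|$. As in~\cite{Arikan96}, for $\rho\ge0$ the bound $e^{nr(\bv)}\le\sum_{\bar\bv}(P^k(\bar\bv)/P^k(\bv))^{1/(1+\rho)}$ gives $\Ex[e^{n\rho r(\bV)}]\le e^{nt\Es(\rho)}$. By Markov's inequality,
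\begin{equation}\label{eq:tail}
\Pr\{r(\bV)\ge R\}\le e^{-nte(R/t)}.
\end{equation}
Put $\Ac_0=\{r>R_1\}$ and $\Ac_i=\{R_{i+1}<r\le R_i\}$, assigning $r=0$ to $\Ac_N$. These are probability thresholds, and \eqref{eq:tail} bounds the probability of $\Ac_0$ as required. A class with $e(R_{i+1}/t)=\infty$ is empty and can be ignored.

We call a maximal set of equiprobable messages a \emph{level}. There are polynomially many levels. Let level $j$ have $M_j$ messages, each with probability $p_j$ and with $r(\bv)=r_j$. Then
\begin{equation}\label{eq:level}
M_j\le e^{nr_j},\qquad M_jp_j\le e^{-nte(r_j/t)}.
\end{equation}

\subsection{The ensemble}

For class $i$, fix $\rho\in[0,1]$ and $(A,B)\in\Dc(\rho)$, with $\lambda_u,Q_u,Q'_u$ as in \eqref{eq:D}. Let $E=\min\{A-S_i,B-T_i\}$ and
\begin{equation}
\sigma(R)=\max\{0,\ \rho R-te(R_{i+1}/t)+E-A\},\qquad R_{i+1}\le R\le R_i.
\end{equation}
This function is non-decreasing, and $\sigma(R_i)\le B-A$ because $E\le B-T_i$. We claim that
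\begin{equation}\label{eq:grade}
A+\sigma(R')-\sigma(R)-\rho R'+te(R/t)\ge E\qquad\text{for }R_{i+1}\le R\le R'\le R_i.
\end{equation}
If $\sigma(R)=0$, this follows from the definition of $\sigma(R')$ and $e(R/t)\ge e(R_{i+1}/t)$. If $\sigma(R)>0$, the left-hand side equals $A-\rho R+te(R/t)\ge A-S_i$.

Fix an integer $J$. Cut the block into $J$ equal segments, and each segment into sub-blocks in proportions $\lambda_u$, up to rounding. A message of level $j$ uses $Q'_u$ on sub-block $u$ of the first $\lceil J\sigma(r_j)/(B-A)\rceil$ segments (none if $A=B$), and $Q_u$ on sub-block $u$ of the other segments. Independently for all messages and sub-blocks, the symbols are drawn uniformly from a type class. Its type is within $O(1/n)$ of the prescribed distribution and has no larger support.

Let $Q_j^n$ be the resulting codeword distribution, and let $G_j(\by)=\sum_{\bx}Q^n_j(\bx)W^n(\by|\bx)^{1/(1+\rho)}$. This function factorizes over sub-blocks. On a sub-block of length $m$ with prescribed distribution $Q$, the uniform distribution on the type class is at most $e^{mD(Q\|\tilde Q)+o(n)}\tilde Q^m$, for every $\tilde Q$. Applying \eqref{eq:Ec}--\eqref{eq:D} segment by segment gives
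\begin{align}
\sum_{\by}G_j(\by)^{1+\rho}&\le e^{-nA+o(n)},\label{eq:own}\\
\sum_{\by}G_j(\by)G_l(\by)^\rho&\le e^{-n[A+\sigma(r_l)-\sigma(r_j)-(B-A)/J]+o(n)},\label{eq:cross}
\end{align}
for levels $j,l$ of the class with $r_j\le r_l$. For \eqref{eq:cross}, note that on at least $J(\sigma(r_l)-\sigma(r_j))/(B-A)-1$ segments level $j$ uses the $Q_u$ and level $l$ uses the $Q'_u$. On all the other segments the two levels use the same distributions.

\subsection{Proof of Theorem~\ref{thm:main}}

A message $\bv\notin\Ac_0$ can be decoded incorrectly only if one of the following occurs:
\begin{itemize}
\item[(i)] some $\bar\bv\ne\bv$ outside $\Ac_0$ has $P^k(\bar\bv)W^n(\by|\bx(\bar\bv))\ge P^k(\bv)W^n(\by|\bx(\bv))$;
\item[(ii)] some less probable $\bar\bv$ in the class of $\bv$ has $W^n(\by|\bx(\bar\bv))\ge W^n(\by|\bx(\bv))$.
\end{itemize}
We bound the ensemble average of each event, with $\bv$ in level $j$ and $\bar\bv$ in level $l$.

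For (i), let $s_j=1/(1+\rho)\ge1/2$, where $\rho$ is the parameter of the class of level $j$, and let $\Phi_j=(M_jp_j^{s_j}G_j)^{1/s_j}$. Apply Markov's inequality with power $s_l$ to each competitor, and raise the union bound to the power $(1-s_j)/s_l\in[0,1]$. The probability of (i) is then at most
\begin{equation}
\sum_{\by}\Phi_j^{s_j}\Phi_l^{1-s_j}\le\sum_{\by}\Phi_j+\sum_{\by}\Phi_l .
\end{equation}
By \eqref{eq:level} and \eqref{eq:own}, if level $j$ lies in class $i$ then
$\sum_{\by}\Phi_j=M_j^\rho\,M_jp_j\sum_{\by}G_j^{1+\rho}\le e^{-n(A-S_i)+o(n)}$. The same bound holds for $l$ with the parameters of its class.

For (ii), the same steps with powers $1/(1+\rho)$ and $\rho$ give the bound $M_jp_jM_l^\rho\sum_{\by}G_jG_l^\rho$. By \eqref{eq:level}, \eqref{eq:cross} and \eqref{eq:grade}, this is at most $e^{-n[E-(B-A)/J]+o(n)}$.

We sum over the polynomially many pairs $(j,l)$ and choose a codebook no worse than the average. Letting $J\to\infty$ proves the theorem.

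\subsection{Proof of Corollary~\ref{cor:strict}}

First, $d_\rho>E_0(\rho)$ for $0<\rho\le1$. Indeed, let $Q$ attain $E_0(\rho)$. By concavity, $g_{\rho,Q}^\rho\ge\sum_{x'}Q(x')W(\cdot|x')^{\rho/(1+\rho)}$. Separating the terms $x=x'$ gives
\begin{equation}
e^{-E_0(\rho)}\ge e^{-d_\rho}+(1-e^{-d_\rho})\sum_xQ(x)^2>e^{-d_\rho},
\end{equation}
where $d_\rho>0$ because $C>0$.

In \eqref{eq:old}, temporarily redefine $e(\log|\mathcal V|)=\infty$. The rates can then be restricted to $[0,t\log|\mathcal V|]$, and the objective is upper semicontinuous. It therefore attains a maximum $E\ge\EB_N$, and $E>0$ because $tH(P)<C$. Deleting a repeated rate, a rate $R_i\ge C$ or a rate $R_i\le tH(P)$ does not decrease the objective. We may thus assume that $C>R_1>\dots>R_{N'}>tH(P)$ with $1\le N'\le N$, and we put $R_{N'+1}=0$.

For each $i$, let $\rho>0$ attain $\Er(R_i)$, so that $E_0(\rho)-T_i\ge E$. Since $e$ is strictly increasing on $[H(P),\log|\mathcal V|]$,
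\begin{equation}
T_i-S_i=\min_{R_{i+1}\le R\le R_i}\bigl\{\rho(R_i-R)+te(R/t)-te(R_{i+1}/t)\bigr\}>0.
\end{equation}
For small $\phi>0$, the pair \eqref{eq:marker} therefore makes both $A-S_i$ and $B-T_i$ larger than $E$. Finally, increase $R_1$ slightly. This increases $S_1$ and $T_1$ by at most the same amount, and it makes $te(R_1/t)>E$ with the original definition of $e$. Hence $\EG_N>E$.

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

We count the classes needed for the exponent $\EJ-\delta$. Let $I=[\Rs-x_0,\Rs+x_0]$ and $\omega(R)=\delta+a(R-\Rs)^2$. In the next two subsections, $o(1)$ denotes terms that vanish uniformly on $I$ as $x_0$ and $\delta$ tend to zero. On $I$, we have $f(R)-\EJ+\delta=(1+o(1))\omega(R)$, and the slopes of $-\Er(R)$ and $te(R/t)$ are $\rs+o(1)$. For fixed $x_0$, the integrals of $1/\omega$ over $I$ and over $\mathbb R$ are both asymptotic to $\pi/\sqrt{a\delta}$ as $\delta\to0$.

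\subsection{Classes needed in \eqref{eq:old}}

Suppose that all terms in \eqref{eq:old} are at least $\EJ-\delta$. Since $\Er(\Rs)>0$, the first term forces $R_1>\Rs+x_0$, so the intervals $[R_{i+1},R_i]$ cover $I$. Let one of them meet $I$ in $[R_-,R_+]$. By monotonicity, for every $R\in[R_-,R_+]$,
\begin{equation}
\EJ-\delta\le\Er(R_+)+te(R_-/t)=f(R)-(\rs+o(1))(R_+-R_-).
\end{equation}
Hence $\rs\int_{R_-}^{R_+}dR/\omega(R)\le1+o(1)$. Summing over the classes gives $N\ge(1-o(1))\rs\int_IdR/\omega(R)$. Letting first $\delta\to0$ and then $x_0\to0$, we obtain $\liminf N^2(\EJ-\EB_N)\ge(\pi\rs)^2/a$.

\subsection{Classes sufficient in \eqref{eq:old} and \eqref{eq:new}}

Fix $0<\gamma<\Gamma$, and choose a pair in $\Dc(\rs)$ with $A<E_0(\rs)$ and $B-A>\gamma(E_0(\rs)-A)$. The functions \eqref{eq:Ec} and \eqref{eq:Ex} are lower semicontinuous in $\rho$. After both coordinates are lowered slightly, the pair therefore belongs to $\Dc(\rho)$ and satisfies the same inequality for all $\rho$ near $\rs$. Mixing it with $(E_0(\rho),E_0(\rho))$ shows that, for all such $\rho$ and all small $z\ge0$,
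\begin{equation}
\bigl(E_0(\rho)-z/\gamma,\ E_0(\rho)-z/\gamma+z\bigr)\in\Dc(\rho).
\end{equation}

For a class $[R_+-w,R_+]\subset I$, take $\rho=-\Er'(R_+)$ and $z=\rho w$. Since $T_i\le S_i+\rho w$, its term in \eqref{eq:new} is at least
\begin{equation}\label{eq:classterm}
E_0(\rho)-S_i-\rho w/\gamma\ \ge\ \min_{R_+-w\le R\le R_+}f(R)-O(w^2)-\rho w/\gamma .
\end{equation}
The inequality holds because $E_0(\rho)-\rho R$ is the tangent to $\Er$ at $R_+$. The term $E_0(\rho)-T_i$ of \eqref{eq:old} obeys the same bound with $\gamma=1$.

Fix $\eta\in(0,1)$. Tile $I$ downwards with classes of width $w=(1-\eta)\gamma\,\omega(R_+)/\rs$, truncating the last one. Across such a class, $\omega$ changes by a factor $1+o(1)$, and $w^2=o(1)\,\omega$. Hence \eqref{eq:classterm} is at least $\EJ-\delta$ when $x_0$ and $\delta$ are small. The number of these classes is at most
\begin{equation}
1+\frac{(1+o(1))\,\pi\rs}{(1-\eta)\gamma\sqrt{a\delta}}.
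\end{equation}

Outside $I$, convexity gives $f\ge\EJ+c_0$ for some $c_0>0$ depending on $x_0$. Since $\Er$ is $1$-Lipschitz, classes of width at most $c_0$ have terms at least $\EJ$ there. A number of them independent of $\delta$ covers the remaining rates up to some $R_1>t\log|\mathcal V|$, for which $e(R_1/t)=\infty$. Letting $\delta\to0$, $x_0\to0$, $\eta\to0$ and $\gamma\to\Gamma$ in this order proves the bound on $\EG_N$. Taking $\gamma=1$ completes the proof of the limit for $\EB_N$.

\subsection{Proof of \eqref{eq:Gamma}}

Write $\rho=\rs$. Let $u$ attain $\kappa$, and put $h(y)=\Ex[u(X)|Y=y]$. For small $\epsilon$ let $Q^{(b)}=Q_\rho(1+\epsilon bu)$. Then $g_{\rho,Q^{(b)}}=g_{\rho,Q_\rho}(1+\epsilon bh)$. The law of $Y$ is $e^{E_0(\rho)}g_{\rho,Q_\rho}^{1+\rho}$, and under it the bounded function $h$ has mean zero and variance $\kappa^2$. Also, $D(Q^{(b)}\|Q^{(b')})=\epsilon^2(b-b')^2/2+o(\epsilon^2)$.

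We use $Q=Q^{(1)}$ and $Q'=Q^{(-1)}$. Taking $\tilde Q=Q^{(\pm b)}$ in \eqref{eq:Ec} shows that both values of $E_{\rm c}$ are at least $E_0(\rho)-L\epsilon^2+o(\epsilon^2)$, where
\begin{equation}
L=\frac{1+\rho}2\min_b\bigl\{\rho\kappa^2b^2+(1-b)^2\bigr\}=\frac{\rho(1+\rho)\kappa^2}{2(1+\rho\kappa^2)}.
\end{equation}
Taking $\tilde Q=Q^{(b)}$ and $\tilde Q'=Q^{(-b')}$ in \eqref{eq:Ex} gives $E_\times\ge E_0(\rho)+G\epsilon^2+o(\epsilon^2)$, where
\begin{align}
G&=\frac12\max_{b,b'}\bigl\{2\rho\kappa^2bb'+\rho(1-\rho)\kappa^2b'^2-(1-b)^2-\rho(1-b')^2\bigr\}\notag\\
&=\frac\rho2\biggl(\frac{(1+\kappa^2)^2}{(1-\kappa^2)(1+\rho\kappa^2)}-1\biggr).
\end{align}
The maximum is attained at $b'=(1+\kappa^2)/((1-\kappa^2)(1+\rho\kappa^2))$ and $b=1+\rho\kappa^2b'$. Letting $\epsilon\to0$ gives $\Gamma\ge1+G/L=4/((1+\rho)(1-\kappa^2))$.

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

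We first establish three properties of nearly optimal codes, and then prove the theorem in Section~\ref{app:end}. The proof of the third property is given in Sections~\ref{app:G} and~\ref{app:D}.

Throughout, $\delta>0$ is small and fixed while $n\to\infty$. The letter $K$ denotes constants that depend only on $(P,W,t)$ and may change between occurrences. Norms of differences of distributions are $L^1$ norms.

\subsection{Properties of nearly optimal codes}

For $\rho>0$, let $Q_\rho$ attain $E_0(\rho)$ and put $g_\rho=g_{\rho,Q_\rho}$. By strict convexity $g_\rho$ is unique, and by compactness it is continuous in $\rho$. Define an output distribution, a tilted channel and two associated functions by
\begin{gather}
q_\rho=e^{E_0(\rho)}g_\rho^{1+\rho},\qquad W_\rho(y|x)=\frac{W(y|x)^{1/(1+\rho)}g_\rho(y)^\rho}{Z_\rho(x)},\\
\imath_\rho(x,y)=\log\frac{W_\rho(y|x)}{q_\rho(y)},\qquad\ell_\rho(x)=D(W_\rho(\cdot|x)\|q_\rho),
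\end{gather}
where $Z_\rho(x)$ normalizes. We write $Q\ell_\rho=\sum_xQ(x)\ell_\rho(x)$.

The optimality conditions for $Q_\rho$~\cite[Th.~5.6.5]{Gall68} state that $Z_\rho(x)\ge e^{-E_0(\rho)}$, with equality if $Q_\rho(x)>0$. Since $\log(W_\rho/W)+\rho\imath_\rho=-(1+\rho)\log Z_\rho(x)-\rho E_0(\rho)$, they imply
\begin{equation}\label{eq:KKT}
D(W_\rho\|W|Q)+\rho\,Q\ell_\rho\le E_0(\rho)\qquad\text{for all }Q.
\end{equation}
For $\rho$ near $\rs$ the distribution $Q_\rho$ has full support. Then $Q_\rho W_\rho=q_\rho$ and
\begin{equation}\label{eq:ident}
\log\frac{W_\rho}W=E_0(\rho)-\rho\,\imath_\rho,\qquad\log\frac W{q_\rho}=(1+\rho)\imath_\rho-E_0(\rho).
\end{equation}
In this range the rows of $W_\rho$ are linearly independent, so Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\|\pi-Q_\rho\|^2\le KD(\pi W_\rho\|q_\rho)\qquad\text{for every input distribution }\pi.
\end{equation}
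Moreover, for $\rho,\rho'$ near $\rs$,
\begin{equation}\label{eq:lip}
\sup_y|\log q_\rho(y)-\log q_{\rho'}(y)|\le K|\rho-\rho'|.
\end{equation}
To see this, factor $\max_xW(y|x)$ out of $g_\rho(y)^{1+\rho}$. The remaining sum over $x$ lies in $[\min_xQ_\rho(x),1]$ and has a bounded derivative in $\rho$.

For $R\in[\Rs,\Rs+\sqrt\delta]$, put $F(R)=\EJ-2\delta-te(R/t)$. This is positive for small $\delta$. A Taylor expansion of $e$ gives
\begin{equation}\label{eq:F}
F(R)\ge E_0(\rs)-\rs R-K\delta.
\end{equation}
A \emph{good code} of rate $R$ is a set of $e^{nR+o(n)}$ words of a common composition $\hat Q$, together with a decoder under which every word has error probability at most $e^{-n(F(R)+\delta)+o(n)}$. In the following lemmas, $\bX$ is uniform on a good code and $F=F(R)$.

\begin{lemma}\label{lem:fano}
Let the $n$ outputs be produced one at a time. At each step, an unused position $i$ and a channel $U_i$ are chosen from the earlier outputs and independent randomness, and $Y_i\sim U_i(\cdot|X_i)$. Suppose that
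\begin{equation}\label{eq:llr}
\sum_i\log\frac{U_i(Y_i|X_i)}{W(Y_i|X_i)}\le nF+o(n)
\end{equation}
with probability tending to one. Then the decoder is correct with probability tending to one, and $I(\bX;\bY)\ge nR-o(n)$.
\end{lemma}
\begin{IEEEproof}
If every $U_i$ is replaced by $W$, then $\bY\sim W^n(\cdot|\bX)$, whatever the order of the positions. The left-hand side of \eqref{eq:llr} is the log-likelihood ratio between the two experiments. So the error probability is at most $o(1)+e^{nF+o(n)}e^{-n(F+\delta)+o(n)}$, which tends to zero. Fano's inequality gives the second claim.
\end{IEEEproof}

\begin{lemma}\label{lem:match}
For large $n$ there is $\rho$ with $|\rho-\rs|\le K\sqrt\delta$ and $D(W_\rho\|W|\hat Q)=F$. For this $\rho$, the output law $\mu$ of the code through $W_\rho^n$ satisfies
\begin{equation}
|\hat Q\ell_\rho-R|\le K\delta,\qquad D(\mu\|q_\rho^n)\le Kn\delta .
\end{equation}
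\end{lemma}
\begin{IEEEproof}
In both (D) and (G), $E_0(\rho)\le-\log\sum_y\min_xW(y|x)<\infty$. Fix $\bar\rho>\rs$ with $E_0(\bar\rho)<\bar\rho\Rs/2$. Let $\rho\in(0,\bar\rho]$ satisfy $D(W_\rho\|W|\hat Q)\le F$. Then \eqref{eq:llr} holds for $U_i=W_\rho$ by Chebyshev's inequality. The variances are bounded because, in case (G), $|\log(W_\rho/W)|\le K(1+\|y\|)$. Lemma~\ref{lem:fano} yields
\begin{equation}\label{eq:info}
nR-o(n)\le I(\bX;\bY)=n\hat Q\ell_\rho-D(\mu\|q^n_\rho).
\end{equation}
By \eqref{eq:KKT}, this is impossible for $\rho=\bar\rho$. Also by \eqref{eq:KKT}, $D(W_\rho\|W|\hat Q)\to0$ as $\rho\to0$. By continuity, this divergence equals $F$ for some $\rho\in(0,\bar\rho)$.

For this $\rho$, \eqref{eq:KKT} and \eqref{eq:info} give $E_0(\rho)-\rho R\ge F-o(1)$. Combining this with (R2) and \eqref{eq:F},
\begin{equation}
\frac{(\rho-\rs)^2}K\le[E_0(\rs)-\rs\Rs]-[E_0(\rho)-\rho\Rs]\le K\delta+|\rho-\rs|\sqrt\delta.
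\end{equation}
Hence $|\rho-\rs|\le K\sqrt\delta$. Using \eqref{eq:KKT}, (R2) and \eqref{eq:F} again, $\rho(\hat Q\ell_\rho-R)\le E_0(\rho)-\rho R-F\le K\delta$. The remaining claims follow from \eqref{eq:info}.
\end{IEEEproof}

The next lemma is the covering property. Its constants also depend on $K_0$.

\begin{lemma}\label{lem:cover}
Let $\rho$ be as in Lemma~\ref{lem:match}, and let $\nu$ be a law on output sequences with $D(\nu\|q_\rho^n)\le K_0n\delta$. For large $n$, there is a coupling of $\bX$ with $\bY\sim\nu$ such that
\begin{equation}
\Ex\sum_i\imath_\rho(X_i,Y_i)\ge n\hat Q\ell_\rho-Kn\delta\Lambda(\delta),
\end{equation}
where $\Lambda(\delta)=1$ in case (G) and $\Lambda(\delta)=(\log(1/\delta))^K$ in case (D).
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:conv}}\label{app:end}

Let $\delta>\EJ-E^\star_N$ be small and positive. Take $N$-class schemes whose error probability is at most $e^{-n(\EJ-\delta)}$ for large $n$.

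For each $R\in[\Rs,\Rs+\sqrt\delta]$ there is a source type class with $e^{nR+o(n)}$ messages and probability $e^{-nte(R/t)+o(n)}$. Some $\Ac_i$ contains at least a fraction $1/(N+1)$ of it, and $i\ne0$ because $F(R)>0$. Keep the half of these messages with the smallest error probability, and among them those with the most frequent codeword composition. A message is decoded correctly only if the ML decoder of its class returns it. Hence their codewords, with this ML decoder, form a good code of rate $R$.

Apply this to the $N+1$ rates $\Rs+j\sqrt\delta/N$, $j=0,\dots,N$. Two of the resulting codes lie in the same class. We label them $1$ and $2$, with rates $R^{(2)}-R^{(1)}\ge\sqrt\delta/N$. Subscripts $1$ and $2$ refer to the objects that Lemma~\ref{lem:match} attaches to them.

By \eqref{eq:lip}, $|\log(q_1/q_2)|\le K\sqrt\delta$, and therefore $D(q_1\|q_2)\le K\delta$. The average single-letter marginal $\bar\mu$ of $\mu_1$ satisfies $D(\bar\mu\|q_1)\le D(\mu_1\|q_1^n)/n\le K\delta$, so $\|\bar\mu-q_1\|\le K\sqrt\delta$. Thus, for $\bY\sim\mu_1$,
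\begin{equation}\label{eq:qq}
\Ex\log\frac{q_1^n(\bY)}{q_2^n(\bY)}\le nD(q_1\|q_2)+n\|\bar\mu-q_1\|\sup_y\Bigl|\log\frac{q_1(y)}{q_2(y)}\Bigr|\le Kn\delta.
\end{equation}
In particular, $D(\mu_1\|q_2^n)\le Kn\delta$.

Let $\bY$ be the output of a uniform word $\bX_1$ of code $1$ through $W^n_{\rho_1}$. Given $\bY$, draw a word $\bX_2$ of code $2$ according to the coupling of Lemma~\ref{lem:cover} with $\nu=\mu_1$. By Lemma~\ref{lem:fano}, the common ML decoder returns $\bX_1$ with probability tending to one, and then $W^n(\bY|\bX_2)\le W^n(\bY|\bX_1)$. The logarithm of the ratio of these likelihoods has second moment $O(n^2)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ML}
\Ex\log\frac{W^n(\bY|\bX_2)}{q_2^n(\bY)}\le\Ex\log\frac{W^n(\bY|\bX_1)}{q_2^n(\bY)}+o(n).
\end{equation}

By \eqref{eq:ident}, $F_j=E_0(\rho_j)-\rho_j\hat Q_j\ell_j$. Together with Lemmas~\ref{lem:match} and~\ref{lem:cover}, \eqref{eq:ident} therefore shows that the left-hand side of \eqref{eq:ML} is at least $n(R^{(2)}-F_2-K\delta\Lambda(\delta))$. By \eqref{eq:ident}, \eqref{eq:qq} and Lemma~\ref{lem:match}, the right-hand side is at most $n(R^{(1)}-F_1+K\delta)$. Since $F_2\le F_1$, we conclude that
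\begin{equation}\label{eq:final}
\sqrt\delta/N\le R^{(2)}-R^{(1)}\le K\delta\Lambda(\delta).
\end{equation}

In case (G), \eqref{eq:final} fails for $\delta=cN^{-2}$ if $c$ is small. In case (D), it fails for $\delta=cN^{-2}(\log2N)^{-\beta}$ if $\beta$ is twice the exponent in $\Lambda$ and $c$ is small. These values of $\delta$ therefore cannot exceed $\EJ-E^\star_N$, which proves the theorem.

\subsection{Proof of Lemma~\ref{lem:cover} in case (G)}\label{app:G}

From now on we drop the subscript $\rho$ from $q$, $\imath$ and $\ell$.

The density $q$ is within constant factors of $|\mathcal X|^{-1}\sum_xW(\cdot|x)$. We use three known facts. A Gaussian convolution of a compactly supported measure satisfies a logarithmic Sobolev inequality~\cite{BGMZ18}. This property survives multiplication of the density by a factor bounded above and below~\cite{HS87}. It implies Talagrand's inequality~\cite{OV00}. Consequently, the quadratic Wasserstein distance satisfies
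\begin{equation}\label{eq:T2}
\mathsf W_2(\xi,q)^2\le KD(\xi\|q)\qquad\text{for every law }\xi.
\end{equation}

Let $\bY^0$ be the output of $\bX$ through $W_\rho^n$. Let $\pi_i$ be the law of $X_i$ given $Y^0_1,\dots,Y^0_{i-1}$. We construct $Y_1,Y_2,\dots$ in order. Let $\nu_i$ be the conditional law under $\nu$ of the $i$-th symbol given $Y_1,\dots,Y_{i-1}$. Draw $Y_i$ given $Y_i^0$ from an optimal quadratic coupling of $\pi_iW_\rho$ and $\nu_i$, using fresh randomness. Then $\bY\sim\nu$. Moreover, $Y_1,\dots,Y_i$ are independent of $\bX$ given $Y_1^0,\dots,Y^0_i$.

The function $\imath(x,\cdot)$ is an affine function minus the logarithm of a sum of exponentials of affine functions. Its gradient and Hessian are therefore bounded, and
\begin{equation}\label{eq:taylor}
\imath(X_i,Y_i)\ge\imath(X_i,Y_i^0)+\langle\nabla\imath(X_i,Y_i^0),Y_i-Y_i^0\rangle-K\|Y_i-Y_i^0\|^2 .
\end{equation}
Given both output sequences up to time $i$, the mean of the gradient in \eqref{eq:taylor} is
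\begin{equation}
\frac{\sum_x\pi_i(x)e^{\imath(x,y)}\nabla\imath(x,y)}{\sum_x\pi_i(x)e^{\imath(x,y)}}\qquad\text{at }y=Y_i^0.
\end{equation}
Since $\sum_xQ_\rho(x)e^{\imath(x,y)}=1$ for all $y$, the numerator vanishes when $\pi_i=Q_\rho$, and $e^\imath$ is bounded. The mean gradient thus has norm at most $K\|\pi_i-Q_\rho\|$. (When $\pi_i$ is far from $Q_\rho$, this follows from the bound on the gradient.)

By \eqref{eq:pinsker}, \eqref{eq:T2} and the triangle inequality for $\mathsf W_2$,
\begin{equation}
\Ex\,\imath(X_i,Y_i)\ge\Ex\,\ell(X_i)-K\,\Ex\bigl[D(\pi_iW_\rho\|q)+D(\nu_i\|q)\bigr].
\end{equation}
By the chain rule, the expected divergences sum over $i$ to $D(\mu\|q^n)+D(\nu\|q^n)\le Kn\delta$. This proves the lemma in case (G).

\subsection{Proof of Lemma~\ref{lem:cover} in case (D)}\label{app:D}

A discrete output cannot be moved by a small amount. Instead we perturb the channel so that its output has the required law. A perturbed channel may reveal more about $\bX$ than $W_\rho$ does, and we compensate by occasionally postponing a position.

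\begin{lemma}\label{lem:steer}
There is a constant $b_0>0$ with the following property. Let $\pi$ be an input law and $\xi$ an output law, with $b=\|\pi-Q_\rho\|+\|\xi-q\|<b_0$. Then there is a channel $U$ such that:
\begin{itemize}
\item[(a)] $\pi U=\xi$ and $\Ex_{\pi\times U}[\imath]\ge\pi\ell$;
\item[(b)] $D(U\|W|\pi)\le D(W_\rho\|W|\pi)$ and $I(\pi,U)\le\pi\ell+Kb^2$;
\item[(c)] $(1-b/b_0)D(\alpha U\|\alpha'U)\le D(\alpha W_\rho\|\alpha'W_\rho)$ for all input laws $\alpha,\alpha'$;
\item[(d)] $U\ge1/K$, and every function $c(x)$ equals $\sum_yU(y|x)h(y)$ for some $h$ with $\max|h|\le K\max|c|$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Since $W_\rho$ has rank at least two, $\imath$ is not the sum of a function of $x$ and a function of $y$. So there is a bounded matrix $\zeta$ with zero row and column sums and $\sum_{x,y}\zeta(x,y)\imath(x,y)=1$. Put
\begin{equation}
U(y|x)=W_\rho(y|x)+(\xi-\pi W_\rho)(y)+\theta\,\zeta(x,y)/\pi(x).
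\end{equation}
Its rows sum to one and $\pi U=\xi$. Choose $\theta$ so that $\Ex_{\pi\times U}[\imath]=\pi\ell+K_1b^2$, with $K_1$ to be fixed.

If $b_0$ is small and $K_1b_0\le1$, then $|U-W_\rho|\le K_2b$ entrywise and $D(U\|W_\rho|\pi)\le K_3b^2$, where $K_2$ and $K_3$ do not depend on $K_1$. We take $K_1=K_3/\rho$. For small $b_0$, $U$ is a channel, and (a) and (d) hold. By \eqref{eq:ident},
\begin{align}
D(U\|W|\pi)-D(W_\rho\|W|\pi)&=D(U\|W_\rho|\pi)-\rho K_1b^2\le0,\\
I(\pi,U)&=D(U\|W_\rho|\pi)+\Ex_{\pi\times U}[\imath]-D(\xi\|q),
\end{align}
which gives (b).

For (c), we use the identity
\begin{equation}
D(p\|p')=\int_0^1(1-s)\sum_y\frac{(p(y)-p'(y))^2}{sp(y)+(1-s)p'(y)}\,ds .
\end{equation}
By linear independence of the rows of $W_\rho$, we have $\|(\alpha-\alpha')(U-W_\rho)\|\le Kb\|(\alpha-\alpha')W_\rho\|$. The denominators for $U$ and for $W_\rho$ are bounded away from zero and differ by a factor $1+O(b)$. Hence $D(\alpha U\|\alpha'U)\le(1+Kb)D(\alpha W_\rho\|\alpha'W_\rho)$, and (c) follows once $b_0\le1/K$.
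\end{IEEEproof}

We produce $\bY$ in passes, starting from $\Ic_0=\{1,\dots,n\}$. Pass $m$ visits the positions $i\in\Ic_{m-1}$ in increasing order. The \emph{history} consists of all outputs and postponements so far. At each visit, let $\pi_i$ be the law of $X_i$ given the history, and let $\nu_i$ be the conditional law under $\nu$ of symbol $i$ given the outputs already produced. Put $b_i=\|\pi_i-Q_\rho\|+\|\nu_i-q\|$.

With probability $\min\{1,b_i/b_0\}$, using an independent coin, position $i$ is postponed and placed in $\Ic_m$. Otherwise we draw $Y_i\sim U_i(\cdot|X_i)$, where $U_i$ is given by Lemma~\ref{lem:steer} for $(\pi_i,\nu_i)$. By (a), the history has the same law as if $\bY\sim\nu$ had been drawn in advance and were revealed by this rule.

Let $n_m=\Ex|\Ic_m|$, and let $\varepsilon_m=\Ex\sum_{i\in\Ic_{m-1}}b_i^2$ be computed during pass $m$. We bound $\varepsilon_m$ in three steps.

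\emph{Step 1: completion through $W_\rho$.} Consider the experiment that stops after pass $m-1$ and sends the positions of $\Ic_{m-1}$ through $U_i=W_\rho$, in increasing order. Write $\pi_i^0$ for its posteriors at these positions, and let $B_m=\Ex\sum_{i\in\Ic_{m-1}}D(\pi^0_iW_\rho\|q)$.

We first check \eqref{eq:llr} for this experiment. Let
\begin{equation}
c_i(x)=D(U_i(\cdot|x)\|W(\cdot|x))-D(W_\rho(\cdot|x)\|W(\cdot|x)).
\end{equation}
Let $h_i$ correspond to $c_i$ as in (d), with $h_i=0$ on the completed positions. Let $\bar c_i$ be the mean of $c_i(X_i)$ given the history just before $Y_i$ is drawn, so that $\bar c_i\le0$ by (b). All sums below run in the order in which the outputs are produced.

The left-hand side of \eqref{eq:llr} equals $nF+\sum_ic_i(X_i)$ plus a sum of bounded martingale differences. Furthermore,
\begin{equation}
\sum_ic_i(X_i)=\sum_i[c_i(X_i)-h_i(Y_i)]+\sum_i[h_i(Y_i)-\bar c_i]+\sum_i\bar c_i .
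\end{equation}
The first sum is a martingale when $\bX$ is added to the history, and the second is a martingale with respect to the history alone. Both have bounded differences, so both are $o(n)$ in probability. Thus \eqref{eq:llr} holds.

Given the history, the coins are independent of $\bX$, so a postponement carries no information. Lemma~\ref{lem:fano}, the chain rule, (b) and the identity $I(\pi,W_\rho)=\pi\ell-D(\pi W_\rho\|q)$ give
\begin{equation}
nR-o(n)\le n\hat Q\ell+K(\varepsilon_1+\dots+\varepsilon_{m-1})-B_m.
\end{equation}
By Lemma~\ref{lem:match}, it follows that $B_m\le K(n\delta+\varepsilon_1+\dots+\varepsilon_{m-1})$.

\emph{Step 2: comparison of pass $m$ with the completion.} Condition on the history after pass $m-1$, and renumber $\Ic_{m-1}$ as $1,2,\dots$. Let $Z_j$ be the result of visit $j$, which is an output or a postponement. Let $Y_j^0$ be an independent output of $X_j$ through $W_\rho$.

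Given $Z_1^{j-1}$, the channel from $X_j$ to $Z_j$ is $U_j$ followed by an erasure with probability $b_j/b_0$, or a certain erasure if $b_j\ge b_0$. By (c), it is noisier than $W_\rho$, in the sense that $I(T;Z_j)\le I(T;Y^0_j)$ whenever $T$ depends on these outputs only through $X_j$. For $j<i$, apply this with $T=Y_i^0$, conditionally on $Z_1^{j-1}$ and $Y^0_{j+1},\dots,Y^0_{i-1}$. This gives
\begin{equation}
I(Y_i^0;Z_1^j,Y^0_{j+1},\dots,Y^0_{i-1})\le I(Y_i^0;Z_1^{j-1},Y^0_j,\dots,Y^0_{i-1}).
\end{equation}
Chaining over $j=i-1,\dots,1$ yields $I(Y_i^0;Z_1^{i-1})\le I(Y_i^0;Y^0_1,\dots,Y^0_{i-1})$. Adding to both sides the divergence of the law of $Y_i^0$ from $q$, we obtain $\Ex D(\pi_iW_\rho\|q)\le\Ex D(\pi_i^0W_\rho\|q)$. Summing over $i$ and removing the conditioning,
\begin{equation}
\Ex\sum_{i\in\Ic_{m-1}}D(\pi_iW_\rho\|q)\le B_m.
\end{equation}

\emph{Step 3: the target law.} View $\bY\sim\nu$ as drawn in advance. By convexity, $\Ex D(\nu_i\|q)$ can only increase if we also condition on the symbols at the earlier postponed positions of $\Ic_{m-1}$. The resulting terms belong to a chain-rule expansion of $D(\nu\|q^n)$, in which all terms are non-negative. Hence
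\begin{equation}
\Ex\sum_{i\in\Ic_{m-1}}D(\nu_i\|q)\le K_0n\delta.
\end{equation}

The three steps, with \eqref{eq:pinsker} and Pinsker's inequality, give $\varepsilon_m\le K(n\delta+\varepsilon_1+\dots+\varepsilon_{m-1})$. Also, $n_m\le\Ex\sum_{i\in\Ic_{m-1}}b_i/b_0$, to which we apply the Cauchy--Schwarz inequality. For one constant $K\ge1$, independent of $m$, we obtain
\begin{equation}
\varepsilon_m\le K^mn\delta,\qquad n_m\le K\sqrt{n_{m-1}\varepsilon_m}.
\end{equation}
Starting from $n_0=n$, induction gives $n_m\le K^{m+2}n\,\delta^{1-2^{-m}}$.

We stop after $m=\lceil\log_2\log(1/\delta)\rceil$ passes, a number that does not depend on $n$. Then $\delta^{-2^{-m}}\le e$, and so $n_m\le Kn\delta(\log(1/\delta))^K$. Finally, draw the symbols in $\Ic_m$ from their conditional law under $\nu$, independently of $\bX$ given the history. Then $\bY\sim\nu$. By (a) and the boundedness of $\imath$ and $\ell$,
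\begin{equation}
\Ex\sum_i\imath(X_i,Y_i)\ge\Ex\sum_{i\notin\Ic_m}\ell(X_i)-Kn_m\ge n\hat Q\ell-Kn_m,
\end{equation}
which proves Lemma~\ref{lem:cover} in case (D).

\end{document}
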